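# The Concrete Final Coalgebra Theorem by Recursion on Lists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paulson's special final coalgebra theorem states that, in ZF set theory with variant pairs and functions, the greatest fixedpoint of a suitable functor is its final coalgebra. A short, self-contained proof is given, with the same hypotheses and conclusion. Every element of Paulson's universe is a set of finite lists. A circular system of equations between such sets, read as a statement about their members, is an ordinary definition by recursion on lists. This one observation yields substitution together with the existence and uniqueness of the final map. No limit construction, auxiliary finality theorem or embedding is required.

## 1 Introduction

Streams and other infinite data structures are commonly modelled by final coalgebras. General existence theorems are due to Aczel and Mendler [3] and to Barr [4]. Aczel's special final coalgebra theorem [1] is more concrete: if a functor preserves inclusions and is *uniform on maps*, then its final coalgebra is its greatest fixedpoint. The price is the Anti-Foundation Axiom.

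Paulson [11] obtained such a theorem in standard ZF. Adapting an idea of Quine, he recoded pairs and functions so that they can be nested infinitely deeply. The nested tuples form a set $U$, and his theorem concerns functors on the subsets of $U$.

His proof follows the categorical development of Rutten and Turi [15]. It first shows that $U$ is a final coalgebra, using a limit of approximations for existence and transfinite induction for uniqueness. It repeats this work for a set $U_X$ of terms with variables and embeds $U$ in $U_X$. From these it derives a Solution Lemma, a Substitution Lemma and finally the theorem. A later version [13] simplifies the derivations by a better treatment of urelements, still in the style of Rutten and Turi.

Solution and substitution have since been treated abstractly by Moss [9], by Aczel, Adámek, Milius and Velebil [2] and by Milius [8]. Moss [10] applies this theory to uniform functors under Anti-Foundation. These results take final coalgebras as their input, so to use them here one must still prove finality for Paulson's particular sets.

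The proof below needs no such preparation. In a system of equations between variant tuples, the unknown *sets* depend upon one another circularly, but their *members* do not. The members are finite lists, and membership of a nonempty list is decided by membership of its tail. A single recursion therefore settles existence and uniqueness at once.

The ingredients are familiar. Representing trees by their finite paths is traditional [7]; Paulson does so in higher-order logic [12] and describes streams in this way in [11, Sect. 2.1]. The recursion is the one which shows that languages, with Brzozowski's derivatives [6], form the final automaton; see Rutten [14]. Flat systems of equations come from Barwise and Moss [5], and in Milius's terminology [8] Lemma 5 below says that $U$ is a completely iterative algebra. Equation (5) and the last step of Theorem 9 are taken from Paulson's proof. My contribution is to observe that the automaton argument applies to $U$ exactly as it stands, and that it replaces the rest of the development.

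*Outline.* Section 2 recalls the definitions and shows that $U$ consists of sets of lists. Section 3 solves flat systems and deduces the theorem. Section 4 compares the proof with the original.

## 2 Variant Functions and Lists

We work in ZF. As usual $0=\emptyset$, $1=\{0\}$ and $\langle a,b\rangle=\{\{a\},\{a,b\}\}$. Thus $0$ is not a pair, and $b$ has smaller rank than $\langle a,b\rangle$.

Beyond elementary set theory I use only the Knaster-Tarski theorem [16]: if $\Phi:\mathcal P(C)\to\mathcal P(C)$ is monotone, then the union of its *post-fixedpoints*, the sets $Z\subseteq C$ such that $Z\subseteq\Phi(Z)$, is its greatest fixedpoint.

### 2.1 An Example

The *variant pair* is $\langle a;b\rangle\equiv(\{0\}\times a)\cup(\{1\}\times b)$. The stream of ones should satisfy the circular equation $x=\langle 1;x\rangle$. In terms of members, this says that $x$ contains only pairs $\langle 0,w\rangle$ and $\langle 1,w\rangle$, and that

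$$\langle 0,w\rangle\in x\iff w=0,\qquad\qquad \langle 1,w\rangle\in x\iff w\in x.$$

The circularity has gone, since $w$ is smaller than $\langle 1,w\rangle$. The members of $x$ are $\langle 0,0\rangle$, $\langle 1,\langle 0,0\rangle\rangle$, and so on. We shall treat all our equations in this way.

### 2.2 Basic Definitions and Properties

Fix an arbitrary index set $I$. The definitions in this subsection are Paulson's.

**Definition 1.** The *variant function* with components $b_i$, for $i\in I$, is

$$\tilde\lambda_{i\in I}\,b_i\equiv\bigcup_{i\in I}\{i\}\times b_i.$$

The set $\mathcal Q(B)$ consists of $1$ and all variant functions whose components belong to $B$. For $g:B\to C$, the map $\mathcal Q(g):\mathcal Q(B)\to\mathcal Q(C)$ is given by

$$\mathcal Q(g)(1)\equiv 1,\qquad \mathcal Q(g)(\tilde\lambda_{i\in I}\,b_i)\equiv\tilde\lambda_{i\in I}\,g(b_i).$$

Directly from the definition we have

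$$0\notin\tilde\lambda_{j\in I}\,b_j\qquad\text{and}\qquad\langle i,w\rangle\in\tilde\lambda_{j\in I}\,b_j\iff w\in b_i\quad(i\in I).\tag{1}$$

So a variant function differs from $1$ and determines its components, which makes $\mathcal Q(g)$ well defined. Clearly $B\subseteq C$ implies $\mathcal Q(B)\subseteq\mathcal Q(C)$.

The *variant sum* $A\mathbin{\tilde+}B$ consists of the elements $\mathit{Inl}(a)\equiv\langle 0;a\rangle$ for $a\in A$ and $\mathit{Inr}(b)\equiv\langle 1;b\rangle$ for $b\in B$. Variant pairing is injective, so this is a disjoint sum. Given maps $f$ on $A$ and $g$ on $B$, the map $[f,g]$ sends $\mathit{Inl}(a)$ to $f(a)$ and $\mathit{Inr}(b)$ to $g(b)$.

### 2.3 Lists and the Set $U$

Regard $0$ as the empty list and $\langle i,w\rangle$ as the list with head $i$ and tail $w$. The set of finite *lists* over $I$ is $L\equiv\bigcup_{n<\omega}L_n$, where $L_0\equiv\{0\}$ and $L_{n+1}\equiv I\times L_n$. The sets $L_n$ are pairwise disjoint, so recursion on $n$ gives *recursion on lists*: if we prescribe $G(0)$, and prescribe $G(\langle i,w\rangle)$ in terms of $i$, $w$ and $G(w)$, then exactly one function $G$ on $L$ meets the prescription.

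Since $L=\{0\}\cup(I\times L)$, we have $\mathcal Q(\mathcal P(L))\subseteq\mathcal P(L)$. Hence the Knaster-Tarski theorem applies to $\mathcal Q$ on the subsets of $\mathcal P(L)$.

**Definition 2.** $U\equiv\bigcup\{Z\subseteq\mathcal P(L)\mid Z\subseteq\mathcal Q(Z)\}$.

Thus $U=\mathcal Q(U)$. The next lemma shows that the bound $\mathcal P(L)$ excludes nothing. Its proof adapts the descent argument of [11, Prop. 3].

**Lemma 3.** *If $Z\subseteq\mathcal Q(Z)$ then $Z\subseteq\mathcal P(L)$.*

*Proof.* Otherwise take $y\in(\bigcup Z)\setminus L$ of least rank, say $y\in z\in Z$. Since $y\ne 0$ we have $z\neq 1$. So $z=\tilde\lambda_{i\in I}\,z_i$ with every $z_i\in Z$, and $y=\langle i,w\rangle$ for some $i\in I$ and $w\in z_i$. By minimality $w\in L$. But then $y\in L$, a contradiction. □

Paulson defines $U$ by the same union, but bounded by the level $V_{\mu+1}$ of the cumulative hierarchy, where $\mu$ is a limit ordinal with $I\subseteq V_\mu$. Since $V_\mu$ contains $0$ and is closed under pairing, $\mathcal P(L)\subseteq V_{\mu+1}$. By Lemma 3 the two definitions give the same set.

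## 3 Solutions of Equations

### 3.1 Flat Systems

**Definition 4.** A *flat system* over a set $S$ has an unknown $x_s$ and one equation for each $s\in S$. That equation has one of the forms

$$x_s=1\qquad\text{or}\qquad x_s=\tilde\lambda_{i\in I}\,c_{s,i},$$

where each $c_{s,i}$ is either a constant $u\in U$ or an unknown $x_t$ with $t\in S$. A *solution* is a function $g$ on $S$ that makes all the equations true when each $x_s$ is given the value $g(s)$.

Formally, the system is a map $e:S\to\mathcal Q(U\mathbin{\tilde+}S)$, and a solution satisfies $g=\mathcal Q([\mathrm{id}_U,g])\circ e$.

**Lemma 5 (Flat Systems).** *Every flat system over $S$ has exactly one solution $g:S\to U$.*

*Proof.* Let us first look for solutions among the maps $g:S\to\mathcal P(L)$. These maps correspond one-to-one with the maps $G:L\to\mathcal P(S)$ under

$$s\in G(w)\iff w\in g(s).$$

For any such $g$, both sides of each equation denote sets of lists. They are equal just when they agree about the empty list and about every list $\langle i,w\rangle$. Let $S_1$ be the set of those $s$ whose equation is $x_s=1$. By (1), and because $1=\{0\}$, the map $g$ is a solution if and only if, for all $i\in I$ and $w\in L$,

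$$\begin{aligned}
G(0)&=S_1,\\
G(\langle i,w\rangle)&=\{s\in S\setminus S_1\mid c_{s,i}\text{ is a constant }u\text{ with }w\in u,\\
&\hspace{7.2em}\text{or an unknown }x_t\text{ with }t\in G(w)\}.
\end{aligned}\tag{2}$$

This is a definition by recursion on lists, so exactly one $G$ satisfies it. Hence there is exactly one solution $g:S\to\mathcal P(L)$.

As $U\subseteq\mathcal P(L)$, it remains to show that $g$ takes its values in $U$. Put $Z=U\cup\operatorname{ran}g$. Every constant and every unknown has its value in $Z$, so the equations give $\operatorname{ran}g\subseteq\mathcal Q(Z)$. Also $U=\mathcal Q(U)\subseteq\mathcal Q(Z)$. Therefore $Z\subseteq\mathcal Q(Z)$, and $Z\subseteq U$ by Definition 2. □

### 3.2 Substitution

The hypothesis of the theorem refers to terms with variables and to substitution. Both are defined as in [11].

**Definition 6.** Given a set $X$, take a limit ordinal $\mu$ with $X\cup I\subseteq V_\mu$. The set $U_X$ of *terms* over $X$ is the greatest fixedpoint of $Z\mapsto\mathcal Q(X\mathbin{\tilde+}Z)$ on the subsets of $V_{\mu+1}$.

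This operator is monotone. It stays within $V_{\mu+1}$ because $V_\mu$ is transitive, contains $0$ and $1$, and is closed under pairing. So $U_X$ exists. We shall use nothing about it except the equation $U_X=\mathcal Q(X\mathbin{\tilde+}U_X)$.

Given $h:X\to U$, consider the following condition on a map $g:U_X\to U$:

$$g=\mathcal Q([h,g]).\tag{3}$$

Written out term by term, it says that $g(1)=1$ and

$$g(\tilde\lambda_{i\in I}\,z_i)=\tilde\lambda_{i\in I}\begin{cases}h(x)&\text{if }z_i=\mathit{Inl}(x),\\ g(t)&\text{if }z_i=\mathit{Inr}(t).\end{cases}\tag{4}$$

This is a flat system over $U_X$, with constants $h(x)$ and unknowns $g(t)$. Lemma 5 therefore justifies the next definition.

**Definition 7.** For $h:X\to U$, the *substitution* $\hat h:U_X\to U$ is the unique solution of (3).

### 3.3 Special Final Coalgebra Theorem

Let $\mathbf{Set}_U$ be the category of subsets of $U$ and all functions between them. As in [11], an equation between maps with a common domain means that they have the same values.

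**Definition 8.** Let $F:\mathbf{Set}_U\to\mathbf{Set}_U$ be a functor.

(a) $F$ *preserves inclusions* if, whenever $A\subseteq B\subseteq U$, we have $F(A)\subseteq F(B)$ and $F$ sends the inclusion map $A\to B$ to the inclusion map $F(A)\to F(B)$.

(b) $F$ is *uniform on maps* if each $A\subseteq U$ has a map $\phi_A:F(A)\to U_A$ such that $F(h)=\hat h\circ\phi_A$ for every $h:A\to U$.

Suppose that $F$ preserves inclusions. Then it is monotone on $\mathcal P(U)$, so it has a greatest fixedpoint $J_F=F(J_F)$, which includes every post-fixedpoint. Moreover, the values of $F(h)$ do not depend on the codomain chosen for $h$. Indeed, if $h:A\to B$ and $\iota:B\to U$ is the inclusion, then $F(\iota\circ h)=F(\iota)\circ F(h)$ and $F(\iota)$ is an inclusion.

**Theorem 9 (Special Final Coalgebra; Paulson [11, Theorem 28]).** *Let $F:\mathbf{Set}_U\to\mathbf{Set}_U$ preserve inclusions and be uniform on maps. Then $J_F$, with the identity as its structure map, is a final $F$-coalgebra. That is, for every $A\subseteq U$ and $f:A\to F(A)$ there is exactly one $h:A\to J_F$ such that $h=F(h)\circ f$.*

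*Proof.* Put $\nu=\phi_A\circ f:A\to U_A$. By uniformity, a map $h:A\to U$ satisfies $h=F(h)\circ f$ if and only if $h=\hat h\circ\nu$.

In (4), with $X=A$, replace each constant $h(x)$ by the unknown $g(\nu(x))$. The result is again a flat system over $U_A$, namely

$$g=\mathcal Q([g\circ\nu,\,g]).\tag{5}$$

Let $g:U_A\to U$ be its unique solution, and put $h=g\circ\nu$. Then (5) reads $g=\mathcal Q([h,g])$, so $g=\hat h$ and $h=\hat h\circ\nu$.

If $k:A\to U$ also satisfies $k=\hat k\circ\nu$, then

$$\hat k=\mathcal Q([k,\hat k])=\mathcal Q([\hat k\circ\nu,\,\hat k]).$$

So $\hat k$ solves (5), whence $\hat k=g$ and $k=g\circ\nu=h$. Thus $h$ is the one and only map from $A$ into $U$ such that $h=F(h)\circ f$.

Since $J_F\subseteq U$, it remains to show that $B=\operatorname{ran}h$ is included in $J_F$. Regarding $h$ as a map $A\to B$, we have $h(a)=F(h)(f(a))\in F(B)$ for all $a\in A$. Hence $B\subseteq F(B)$, and so $B\subseteq J_F$. □

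The proof describes the final map explicitly. Take the terms over $A$ as the states of an automaton with alphabet $I$. The term $1$ is the only accepting state and has no transitions. From $\tilde\lambda_{j\in I}\,z_j$, the letter $i$ leads to $t$ if $z_i=\mathit{Inr}(t)$ and to $\nu(a)$ if $z_i=\mathit{Inl}(a)$. For the system (5), the recursion (2) is the usual definition of acceptance. So $h(a)$ is the set of lists accepted from the state $\nu(a)$.

## 4 Conclusions

The theorem has been proved for an arbitrary index set, with the original $U$, the original notion of uniformity and no use of Choice. The work is done by Lemma 5, applied once to define substitution and once to obtain the final map. Ranks and the sets $V_\mu$ enter only to make the definitions match Paulson's.

By comparison, the development in [11] contains eight lemmas on the cumulative hierarchy, two limit constructions with their continuity arguments, four transfinite inductions, two preliminary finality theorems and an embedding of $U$ into $U_X$. The saving has two sources. Exchanging the roles of $s$ and $w$ in $w\in g(s)$ turns the equations into a recursive definition, so there is nothing to approximate and no separate uniqueness proof. Allowing constants in the equations makes substitution an instance of the same lemma, so the embedding and the finality of $U_X$ drop out. The embedding remains useful for a different task, that of showing particular functors to be uniform on maps [11, Sect. 5].

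Paulson's principal intermediate results follow as well. For any $f:A\to\mathcal Q(A)$, the equation $g=\mathcal Q(g)\circ f$ is a flat system without constants, so $U$ is a final $\mathcal Q$-coalgebra (his Theorem 18). Section 3.2 gives his Substitution Lemma. The treatment of (5) is valid for any set $X$ and any $\nu:X\to U_X$, and gives his Solution Lemma. All three are instances of one recursion on lists.
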